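\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\SE}{{\cal E}}
\newcommand{\JA}{{\bf J}(X;L,d)}
\newcommand{\EZ}{\mathrm{Ext}^1_Z}
\newcommand{\ZA}{([Z],[\alpha])}
\newcommand{\HH}{{\bf H}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Ann}{\mathrm{Ann}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cl}[thm]{Claim}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\it #1.} }{\hfill$\Box$\par\smallskip}
\makeatletter
\renewcommand{\@seccntformat}[1]{\S\,{\csname the#1\endcsname}\hspace{0.5em}}
\makeatother
\numberwithin{equation}{section}
\title{THE LIE ALGEBRAS OF THE NONABELIAN JACOBIAN\\ OVER ARBITRARY ZERO-DIMENSIONAL SUBSCHEMES}
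\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reider attached a Lie algebra to certain points of the nonabelian Jacobian of a surface, all lying over reduced subschemes, and identified it with a direct sum of general linear algebras. We prove a structure theorem valid at every point of the Jacobian and for every splitting of Reider's filtration: the Lie algebra maps onto the sum of the general linear algebras of its simple quotient modules.

For orthogonal splittings we compute the center, and we give a necessary and sufficient condition, in terms of Hilbert functions, for Reider's description to hold. For a Cartier divisor on an integral curve in $|L|$ on a regular surface, the algebra is either abelian or a single general linear algebra. Without the condition the description fails: with just one double point, the Levi subalgebra can be orthogonal, symplectic or of type $G_2$.
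\end{abstract}

\tableofcontents

\section{Introduction}

The Jacobian of a curve is tied to all effective divisors on it, whether or not their points are distinct. In the nonabelian Jacobian of a surface, introduced by Reider in \cite{R1}, divisors are replaced by zero-dimensional subschemes, and the Lie algebra of the classical Jacobian by a family of reductive Lie algebras. These algebras were determined in \cite{R2}; see also the survey \cite{R3} and the monograph \cite{R4}. As far as we know, they have been studied only over subschemes of distinct points, subject to further open conditions.

In this paper we remove these restrictions and find the exact range in which the structure theorem of \cite{R2} holds.

\subsection{The Lie algebra of a point of $\JA$ (a summary of \cite{R1,R2})}

Let $X$ be a smooth complex projective surface and $L$ a divisor with $H^0(\OO_X(-L))=H^1(\OO_X(-L))=0$. A point of $\JA$ is a pair $\ZA$, where $Z\subset X$ has length $d$ and $\alpha\in\EZ=\mathrm{Ext}^1({\cal I}_Z(L),\OO_X)$ is the non-zero class of an extension
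$$0\to\OO_X\to\SE\to{\cal I}_Z(L)\to0 .$$
The pair determines a subspace $H\subset H^0(\OO_Z)$ containing $1$; see \S\ref{setup}. Let $H_n$ be the span of the products of $n$ elements of $H$. We obtain a filtration
$$H=H_1\subsetneq H_2\subsetneq\dots\subsetneq H_{m+1}=A$$
of the subalgebra $A$ generated by $H$. The scheme $Z'=\mathrm{Spec}\,A$ is the image of $Z$ in the affine space $H^*$.

A {\it splitting} is a grading
\begin{equation}\label{split}
A=\bigoplus_{p=0}^m\HH^p\qquad\mbox{with}\qquad\HH^0\oplus\dots\oplus\HH^p=H_{p+1}.
\end{equation}
For $a\in A$ let $D(a)$ be multiplication by $a$, and let $D^k(a)$ be its component of degree $k$. The Lie algebra of the splitting is
$$\g=\mbox{the Lie subalgebra of $\gl(A)$ generated by all $D^k(t)$, $t\in H$, $k\in{\bf Z}$.}$$

Reider assumes that $Z$ is reduced, that $\SE$ is locally free, that $[Z]$ lies in a suitable open subset of its stratum in the Hilbert scheme, and that the trace form is non-degenerate on every $H_n$. He uses the orthogonal splitting. His main theorem \cite[Theorem 0.1]{R2} gives decompositions $Z=\bigsqcup_{i=1}^\nu Z_i$ and $A=\bigoplus_{i=1}^\nu V_i$, where $\nu$ is the dimension of the center of $\g$, such that
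\begin{equation}\label{reider}
H^0(\OO_{Z_i})=V_i\cdot H^0(\OO_Z),\qquad\g=\bigoplus_{i=1}^\nu\gl(V_i).
\end{equation}

\subsection{The Lie algebra at an arbitrary point}

The trace form degenerates on $A$ as soon as $Z'$ is not reduced, so other splittings have to be admitted. Our first result allows all of them.

\begin{thm}\label{A}
Let $\ZA$ be any point of $\JA$, and take any splitting (\ref{split}). The maximal $\g$-submodules of $A$ are the ideals of pairwise disjoint subschemes $Z'_1,\dots,Z'_\nu$ of $Z'$. With $V_i=H^0(\OO_{Z'_i})$, the natural homomorphism
$$\g\longrightarrow\bigoplus_{i=1}^\nu\gl(V_i)$$
is surjective. If $A$ is completely reducible, then $Z'=\bigsqcup Z'_i$, and (\ref{reider}) holds for the preimages $Z_i\subset Z$ of the $Z_i'$.
\end{thm}

The proof in \cite[\S3.2]{R2} relies on the basis of delta-functions. It computes a Cartan subalgebra by moving $\alpha$, which presupposes that $\g$ does not become smaller for special $\alpha$. We argue differently and at a single point. The main observation is that $\g\cdot1=A$. It makes every simple quotient of $A$ a prehomogeneous module of a semisimple Lie algebra.

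\subsection{The center of $\g$ and geometry of $Z$}

Call a linear form $\phi$ on $A$ a {\it polarization} if the bilinear form $\phi(ab)$ is non-degenerate on every $H_n$. It determines the orthogonal splitting. At the points considered in \cite{R2}, the trace is a polarization.

For a subscheme $Y\subset Z'$ with ideal $I$, let $h_Y(n)=\dim H_n/(H_n\cap I)$ be its Hilbert function, and let $Y^*$ be the residual subscheme, defined by $\Ann(I)$. We call $Y$ {\it balanced} if
$$h_Y(n)+h_{Y^*}(n)=h_{Z'}(n)\qquad\mbox{for all }n\ge1 .$$

\begin{thm}\label{B}
Let $\g$ be defined by a polarization.
\begin{enumerate}
\item[1)] The center of $\g$ is $D(S)$, where $S=\{a\in A\mid aH\subset H\}$.
\item[2)] The $Z'_i$ are the minimal non-empty balanced subschemes of $Z'$.
\item[3)] The decomposition (\ref{reider}) holds if and only if every balanced subscheme is open in $Z'$. In particular, $\g=\gl(A)$ if and only if $\emptyset$ and $Z'$ are the only balanced subschemes.
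\item[4)] If $\SE$ is locally free, then $A$, $S$ and the balanced subschemes depend on $Z$ alone.
\end{enumerate}
Moreover, a curvilinear $Z'$ has a polarization if and only if $h_Y(n)+h_{Y^*}(n)\ge h_{Z'}(n)$ for all $Y\subset Z'$ and all $n\geq1$. This is always so when $Z'$ is reduced.
\end{thm}

For reduced $Z'$ the condition in 3) is automatic. Thus (\ref{reider}) holds for every configuration of distinct points, every $\alpha$ and every polarization, and this contains \cite[Theorem 0.1]{R2}. When $\SE$ is locally free, the $Z_i$ can then be read off from the adjoint system $|K_X+L|$; see Corollary \ref{circuits}.

\subsection{Subschemes lying on curves}

In the setting of \cite[\S9.1]{R2}, where $Z$ lies on a curve in $|L|$, only the two extreme cases of (\ref{reider}) occur, and the multiplicities of $Z$ play no role.

\begin{thm}\label{C}
Assume that $H^1(\OO_X)=0$, that $\SE$ is locally free, and that $Z$ is a Cartier divisor on an integral curve $C\in|L|$. Put $r+1=\dim\EZ$.
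\begin{enumerate}
\item[1)] If $|\OO_C(Z)|$ maps $C$ onto a rational normal curve in $\PP^{r+1}$, then $A=H$, and $\g$ is abelian of dimension $r+1$.
\item[2)] Otherwise $\g=\gl(A)$ for every polarization.
\end{enumerate}
\end{thm}

This gives a precise form to the suggestion, at the end of \cite[\S3.2]{R2}, that configurations with abelian $\g$ resemble hyperelliptic divisors. Case 2) covers every hyperplane section of a smooth canonical curve on a $K3$ surface, even one supported at a single point (Corollary \ref{K3}).

\subsection{Levi subalgebras of other types}

One might hope that, at every point with a polarization, $\g$ is the full algebra $\mathrm{End}_S(A)$, or at least that its Levi subalgebra is of type $A$ and depends only on $Z$. All of this fails as soon as there is one double point.

\begin{thm}\label{D}
Let $n\ge3$, and let $\s\subset\sll_n$ be one of the following irreducible subalgebras: $\sll_2$, $\mathfrak{sp}_n$ ($n$ even), $\mathfrak{so}_n$ ($n$ odd), $G_2$ ($n=7$). Let $X$ be the plane blown up at a point, and $L$ the pullback of $\OO(n+1)$. There is a point of ${\bf J}(X;L,n+2)$, with $\SE$ locally free and $Z$ consisting of $n$ simple points and one double point, at which the Levi subalgebra of $\g$ is $\s$ for one polarization and $\sll_n$ for another.
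\end{thm}

So Theorem \ref{A} cannot be extended from simple quotients to all composition factors. We do not determine the whole of $\g$ when $A$ is not completely reducible, except in Remark \ref{flat}. We also do not decide which non-curvilinear schemes have a polarization.

\subsection{Organization of the paper}

In \S1 we fix the notation. Theorem \ref{A} is proved in \S2 and Theorem \ref{B} in \S3. Apart from their explicit references to $\EZ$, these two sections use only the pair $(A,H)$, so they apply to any finite subscheme of an affine space. Theorem \ref{C} is proved in \S4 and Theorem \ref{D} in \S5.

\section{Nonabelian Jacobian $\JA$: the set-up}

\subsection{The space $H$}\label{setup}

Let $W_Z$ be the image of $H^0(\OO_X(K_X+L))$ in $H^0(\OO_Z(K_X+L))$. By Serre duality and the assumption on $L$, the space $\EZ$ is the annihilator of $W_Z$ in the $H^0(\OO_Z)$-module $H^0(\OO_Z(K_X+L))^*$. Following \cite{R1}, put
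$$H=\{f\in H^0(\OO_Z)\mid f\alpha\in\EZ\}.$$
By Serre's criterion \cite[Ch.~I, \S5.1]{OSS}, $\SE$ is locally free exactly when $\alpha$ generates this module. In that case $f\mapsto f\alpha$ identifies $H$ with $\EZ$. Thus $H$ is the Gale transform of $W_Z$, in the sense of \cite{EP}.

The next lemma is essentially in \cite[\S\S1.4, 2]{R2}.

\begin{lem}\label{indep}
For classes $\alpha$ with $\SE$ locally free, the algebra $A$ and the functions $h_Y$ do not depend on $\alpha$, and $S=\{a\in H^0(\OO_Z)\mid a\,\EZ\subset\EZ\}$.
\end{lem}

\begin{pf}
A second such class is $u\alpha$, where $u\in H$ is a unit of $H^0(\OO_Z)$. Since $A$ is finite dimensional, $u^{-1}\in A$. The new filtration is $u^{-n}H_n$, and multiplication by $u$ preserves every ideal of $A$. This proves the first assertion. The second follows from $\EZ=H\alpha$, because $aH\subset H$ forces $a\in H$.
\end{pf}

\subsection{Conventions and notation}

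In \cite{R2} our $H_n$, $A$ and $\g$ are the fibres of $\tilde{\bf H}_{-n}$, $\tilde{\bf H}_{-l_\Gamma}$ and $\tilde{\cal G}_\Gamma$. As in \cite[\S3]{R2}, the algebra $\g$ is taken in its action on $A$. A product of subspaces means the span of the products. A finite scheme is curvilinear if its algebra is a product of algebras $\CC[x]/(x^k)$.

Since $H\cdot H_n=H_{n+1}$, we have $D^k(t)=0$ for $t\in H$ and $k\geq2$. The algebra $\g=\bigoplus\g_k$ is graded, and it contains $D(H)$, in particular the identity. As $H$ generates $A$, every $\g$-submodule of $A$ is an ideal. Conversely, every graded ideal is a submodule.

\section{The Lie algebra of a splitting}

\subsection{The orbit of the constant function}

\begin{lem}\label{orbit}
\begin{enumerate}
\item[1)] $D^1(t)1=0$ for all $t\in H$.
\item[2)] $D^1(H)\HH^p=\HH^{p+1}$ for all $p\ge0$.
\item[3)] $\g_p\cdot1=\HH^p$ for all $p\geq 0$.
\end{enumerate}
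\end{lem}

\begin{pf}
Part 1) holds because both $1$ and $t\cdot1$ lie in $\HH^0$. Part 2) holds because $H_{p+2}=H_{p+1}+H\cdot\HH^p$.

For 3), first $D^0(t)1=t$, so $\g_0\cdot1=\HH^0$. If $\xi\in\g_p$, then $[D^1(t),\xi]\in\g_{p+1}$, and by 1)
$$[D^1(t),\xi]\cdot1=D^1(t)(\xi\cdot1).$$
The assertion follows from 2) by induction on $p$.
\end{pf}

\subsection{The irreducible case}

We use the following classification, which goes back to Vinberg \cite{V} and is contained in that of Sato and Kimura \cite[\S7]{SK}; see also the tables in \cite[\S1.1]{G}.

\begin{thm}[Vinberg; Sato--Kimura]\label{VSK}
Let $\s$ be a simple complex Lie algebra and $V$ a non-zero irreducible module such that $\s\cdot v=V$ for some $v\in V$. Up to an automorphism of $\s$, the pair $(\s,V)$ is one of
$$(\sll_n,\CC^n),\qquad(\mathfrak{sp}_{2k},\CC^{2k}),\qquad(\sll_{2k+1},\textstyle\bigwedge^2\CC^{2k+1}),\qquad(\mathfrak{so}_{10},\mbox{half-spin}),$$
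with $n,k\ge2$.
\end{thm}

\begin{pro}\label{key}
Let $A$ be a finite dimensional commutative $\CC$-algebra generated by a subspace $H\ni1$, with a splitting (\ref{split}). If $\g$ acts irreducibly on $A$, then $\g=\gl(A)$.
\end{pro}

\begin{pf}
If $m=0$, then $\g=D(A)$ is abelian, so $\dim A=1$. Assume $m\ge1$. Irreducibility gives $\g=\CC\,\mathrm{id}\oplus\s$, with $\s=\g\cap\sll(A)$ semisimple.

Let $N$ be the operator equal to $p$ on $\HH^p$. Then $\mathrm{ad}\,N$ is a derivation of $\s$, so it equals $\mathrm{ad}\,\eta$ for some $\eta\in\s$. The element $\eta$ is semisimple, with rational eigenvalues in every module. By Schur's lemma $N=\eta+c$ for a scalar $c$, and taking traces gives $c>0$. Hence $\eta\cdot1=-c$ is a non-zero multiple of $1$, and Lemma \ref{orbit} yields
\begin{equation}\label{preh}
\s\cdot1=A .
\end{equation}
Thus $1$ lies in the dense orbit of the simply connected group of $\s$.

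\begin{cl}\label{simple}
The Lie algebra $\s$ is simple.
\end{cl}

Assume the claim for the moment. By (\ref{preh}), the pair $(\s,A)$ is on the list of Theorem \ref{VSK}. We exclude the last three entries.

\smallskip
{\bf Case 1:} $\s=\mathfrak{sp}(A,\omega)$. The eigenvalues of $\eta$ are symmetric about $0$, so $\omega$ pairs $\HH^0$ perfectly with $\HH^m$. On the other hand $D^1(t)\in\s$, so for $t\in H$ and $a\in\HH^{m-1}$
$$\omega(1,D^1(t)a)=-\omega(D^1(t)1,a)=0 .$$
By Lemma \ref{orbit}, 2), the vector $1$ is orthogonal to $\HH^m$. This is a contradiction.

\smallskip
In the other two cases we will show that
\begin{equation}\label{eqdim}
\dim\g_1=\dim\HH^1 .
\end{equation}
This is impossible. Indeed, by Lemma \ref{orbit} the map $\g_1\to\HH^1$, $\xi\mapsto\xi\cdot1$, is onto, and its kernel contains $D^1(H)\neq0$.

\smallskip
{\bf Case 2:} $A=\bigwedge^2U$, with $\dim U=2k+1\geq5$. Let $a_1\le\dots\le a_{2k+1}$ be the eigenvalues of $\eta$ on $U$. The vector $v=1\in\HH^0$ has the lowest eigenvalue on $A$, which is $a_1+a_2$. It lies in the dense orbit, so $v^{\wedge k}\neq0$ in $\bigwedge^{2k}U$. Therefore
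$$k(a_1+a_2)\ge a_1+\dots+a_{2k}.$$
Since $k\geq2$, this forces $a_1=\dots=a_{2k}$. So $U=U_0\oplus U_1$, with eigenspaces of dimensions $2k$ and $1$. Both $\g_1=\mathrm{Hom}(U_0,U_1)$ and $\HH^1=U_0\otimes U_1$ have dimension $2k$.

\smallskip
{\bf Case 3:} $\s=\mathfrak{so}_{10}$ and $A$ is a half-spin module. After conjugation, $\eta=(a_1,\dots,a_5)$ in the standard Cartan subalgebra, with $a_1\ge\dots\ge a_4\ge|a_5|$. Its lowest eigenvalue on $A$ is $-\frac12(a_1+a_2+a_3+a_4\pm a_5)$.

There is a non-zero equivariant quadratic map $A\to\CC^{10}$. It does not vanish on the dense orbit, hence not at $1$. So twice the lowest eigenvalue is an eigenvalue of $\eta$ on $\CC^{10}$, and it is at least $-a_1$. This gives
$$a_2+a_3+(a_4\pm a_5)\le0,$$
whence $a_2=\dots=a_5=0$. Then $\eta$ has two eigenspaces of dimension $8$ on $A$, and $\dim\g_1=8$ as well.

\smallskip
Only $\s=\sll(A)$ remains. We now prove the claim.

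\smallskip
\noindent{\it Proof of Claim \ref{simple}.} Suppose that $\s=\s'\oplus\s''$ with both ideals non-zero. Then $A=U'\otimes U''$ and $\eta=\eta'+\eta''$. Let $m'$ be the difference between the largest and smallest eigenvalues of $\eta'$ on $U'$, and define $m''$ likewise. We have $m=m'+m''$, while the eigenvalues of $\mathrm{ad}\,\eta$ on $\s$ are at most $\max(m',m'')$.

By Lemma \ref{orbit}, 3), $\g_m\ne0$. Hence one of $m',m''$ vanishes, say $m''$, and so $\eta''=0$. The projection $\g\to\s''$ therefore kills $\g_k$ for all $k\ne0$. It follows that $\s''$ is generated by the projections of the operators $D(t)$, $t\in H$. These commute with one another, which is absurd.
\end{pf}

\subsection{The general case}

\begin{lem}\label{max}
The module $A$ has finitely many maximal submodules, and they are graded.
\end{lem}

\begin{pf}
Two distinct maximal submodules are ideals with sum $A$. By the Chinese remainder theorem there are at most $\dim A$ of them. The connected group $\CC^*$, acting on $A$ through the grading, normalizes $\g$. It permutes the maximal submodules, and therefore fixes each one.
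\end{pf}

\begin{pf}[Proof of Theorem \ref{A}]
Let $I_1,\dots,I_\nu$ be the maximal submodules, $J$ their intersection, and $V_i=A/I_i$. The ideals $I_i$ are pairwise comaximal, so they define disjoint subschemes and
\begin{equation}\label{crt}
A/J=\bigoplus_{i=1}^\nu V_i .
\end{equation}
If $I$ is a graded ideal, the grading of $A/I$ is a splitting for the image of $H$, and its Lie algebra is the image of $\g$. By Lemma \ref{max} and Proposition \ref{key}, $\g$ maps onto each $\gl(V_i)$.

The decomposition (\ref{crt}) is graded. Hence the image of $H$, which is the part of degree $0$, is the direct sum of its projections to the $V_i$. If $t$ belongs to the $i$-th projection, then $D(t)$ and all its components vanish on $V_j$ for $j\ne i$. So the image of $\g$ in $\gl(A/J)$ is the full direct sum of the $\gl(V_i)$.

If $A$ is completely reducible, then $J=0$. In that case $V_i=e_iA$ for orthogonal idempotents $e_i$ with sum $1$, and $H^0(\OO_{Z_i})=e_iH^0(\OO_Z)=V_i\cdot H^0(\OO_Z)$.
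\end{pf}

\section{Polarizations and the center of $\g$}

Let $\phi$ be a linear form such that $\phi(ab)$ is non-degenerate on $A$. The operators $D(a)$ are self-adjoint, and $I^\perp=\Ann(I)$ for every ideal $I$.

\subsection{Balanced subschemes}

For a subspace $F\subset A$ and an ideal $I$, consider the inequality
\begin{equation}\label{ineq}
\dim(F\cap I)+\dim(F\cap\Ann(I))\le\dim F .
\end{equation}
For $F=H_n$ it reads $h_Y(n)+h_{Y^*}(n)\ge h_{Z'}(n)$.

\begin{lem}\label{bal}
If the form is non-degenerate on $F$, then (\ref{ineq}) holds. It is an equality if and only if $I$ is stable under the orthogonal projection $\mathrm{pr}_F$. In particular, for the splitting of a polarization, the graded ideals are exactly the ideals of the balanced subschemes.
\end{lem}

\begin{pf}
The space $F\cap I^\perp$ is the orthogonal complement of $\mathrm{pr}_F(I)$ in $F$. Also $F\cap I\subset\mathrm{pr}_F(I)$, with equality if and only if $\mathrm{pr}_F(I)\subset I$. Finally, an ideal is graded exactly when it is stable under the projections onto all the $H_n$.
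\end{pf}

\subsection{The center and the decomposition of $Z$}

\begin{pf}[Proof of Theorem \ref{B}, 1)--4)]
1) For $t\in H$ the operator $D(t)$ is self-adjoint, so $D^{-1}(t)$ is the adjoint of $D^1(t)$. By Lemma \ref{orbit}, 2), the common kernel of the $D^{-1}(t)$ is
$$(\HH^1\oplus\dots\oplus\HH^m)^\perp=H.$$
An operator commuting with $\g$ commutes with $D(A)$, so it is of the form $D(a)$. It also preserves the common kernel, so $a\in S$.

Conversely, let $a\in S$. Then $a\in H$, so $D(a)\in\g$. The operator $D(a)$ preserves every $H_n$ and every $H_n^\perp$, so it has degree $0$. Since it commutes with $D(t)$, it commutes with each $D^k(t)$.

2) By Lemma \ref{max}, the maximal submodules are the maximal proper graded ideals. Now apply Lemma \ref{bal}.

3) If (\ref{reider}) holds, every submodule is a sum of some of the $V_i$, so it is generated by an idempotent. Hence every balanced subscheme is open.

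Conversely, suppose that all balanced subschemes are open. The intersection $J$ of the maximal submodules is graded, so $J=eA$ for an idempotent $e$. Then $J^\perp=(1-e)A$ is a graded ideal with $J+J^\perp=A$. It lies in no maximal submodule, so $J^\perp=A$ and $J=0$. Theorem \ref{A} gives (\ref{reider}). The statement on $\gl(A)$ is the case $\nu=1$.

4) This is Lemma \ref{indep}.
\end{pf}

\begin{cor}\label{circuits}
Let $Z$ be reduced and $\SE$ locally free. Join two points of $Z$ if they belong to a common minimal subset that fails to impose independent conditions on $|K_X+L|$. For every polarization, the $Z_i$ are the connected components of the resulting graph.
\end{cor}

\begin{pf}
By Theorem \ref{B}, the $Z_i$ are the supports of the primitive idempotents of $S$. The space $\EZ$ consists of the linear relations among the evaluations of $H^0(\OO_X(K_X+L))$ at the points of $Z$, and it is spanned by the relations of minimal support. So the characteristic function of $T\subset Z$ preserves $\EZ$ if and only if each minimal dependent subset lies in $T$ or in $Z\setminus T$. Apply Lemma \ref{indep}.
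\end{pf}

\begin{rem}\label{flat}{\rm
The center need not be reduced. Suppose that $Z'$ is polarized, that $A$ is flat over $S$, and that the closed fibres of $Z'\to\mathrm{Spec}\,S$ are the $Z_i'$. Then $\g=\mathrm{End}_S(A)$.

Indeed, $D(a)D^k(t)=D^k(at)$ for $a\in S$, so $\g$ is an $S$-submodule of $\mathrm{End}_S(A)$. By Theorem \ref{A} it maps onto every closed fibre $\gl(V_i)$ of this module, and Nakayama's lemma applies.}
\end{rem}

\subsection{Existence of polarizations}

For reduced $A$, the next lemma is the linear case of Edmonds' matroid intersection theorem. The first-order step in its proof is the usual one for matrices of maximal rank in a linear space; compare \cite{IKQS}.

\begin{lem}\label{trans}
Let $A$ be curvilinear and let $F,G\subset A$ be subspaces. Suppose that for every ideal $I$ their images $\bar F,\bar G$ in $A/I$ satisfy $\dim\bar F+\dim\bar G\ge\dim A/I$. Then $uF+G=A$ for a general unit $u$.
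\end{lem}

\begin{pf}
We use induction on $\dim A$. Let $\Omega$ be the open set of units for which $\dim(uF+G)$ is maximal. For $u\in\Omega$, let $I_u$ be the ideal generated by $uF\cap G$.

We claim that $I_u\subset uF+G$. For $a\in A$, consider the linear maps
$$F\oplus G\to A,\qquad(f,g)\mapsto(1+\varepsilon a)uf-g .$$
Their rank is maximal at $\varepsilon=0$. Hence their derivative at $\varepsilon=0$ sends the kernel into the image. This says that $a(uF\cap G)\subset uF+G$, and proves the claim.

A curvilinear algebra has only finitely many ideals. So $I_u$ equals one fixed ideal $I$ for all $u$ in a Zariski dense subset $\Omega'\subset\Omega$. If $I=0$, then $\dim(uF+G)=\dim F+\dim G\ge\dim A$ for $u\in\Omega'$. If $I\ne0$, the induction hypothesis gives $u\in\Omega'$ with $u\bar F+\bar G=A/I$, and then $uF+G=A$ by the claim.
\end{pf}

\begin{pro}\label{exist}
Let $A$ be curvilinear, and suppose that $F\subset A$ satisfies (\ref{ineq}) for all ideals. Then a general $\phi\in A^*$ is non-degenerate on $A$ and on $F$.
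\end{pro}

\begin{pf}
Fix $\phi_0$ non-degenerate on $A$, and let $G=F^\perp$ with respect to $\phi_0$. In $A/I$ we have
$$\dim\bar F=\dim F-\dim(F\cap I),\qquad\dim\bar G=\dim A/I-\dim(F\cap\Ann(I)).$$
So (\ref{ineq}) is the hypothesis of Lemma \ref{trans}. For a general unit $u$ we get $uF+G=A$, and hence $uF\cap F^\perp=0$. This means that $\phi(a)=\phi_0(ua)$ is non-degenerate on $F$.
\end{pf}

The last assertion of Theorem \ref{B} follows from Lemma \ref{bal} and Proposition \ref{exist}, applied to each $F=H_n$. If $A$ is reduced, then $I\cap\Ann(I)=0$, so (\ref{ineq}) always holds. This completes the proof of Theorem \ref{B}.

\section{Subschemes lying on curves}

\subsection{Geometric set-up}

We keep the assumptions of Theorem \ref{C}. Put $\Lambda=H^0(\OO_C(Z))$, and let $s\in\Lambda$ be the section defining $Z$.

Since $H^1(\OO_X(K_X))=0$, the space $W_Z$ is the image of $H^0(\omega_C)$. By duality on $C$, its annihilator is the kernel of the coboundary $H^0(\OO_C(Z)|_Z)\to H^1(\OO_C)$. Hence $\EZ=\Lambda/\CC s$, as in \cite[\S9.1]{R2}.

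Let $s'\in\Lambda$ represent $\alpha$. Since $\SE$ is locally free, $s'$ vanishes nowhere on $Z$. So $\Lambda$ has no base points, $\dim\Lambda=r+2$, and
\begin{equation}\label{Hcurve}
H=\{(\lambda/s')|_Z\mid\lambda\in\Lambda\}.
\end{equation}

The next lemma is classical. Its proof is that of Clifford's theorem \cite[Ch.~III, \S1]{ACGH}; see \cite{BSZ} for versions over other fields.

\begin{lem}\label{hopf}
Let $U,U'\subset\Lambda$ have dimensions $a+1$ and $b+1$, where $a,b\geq0$. Then $\dim UU'\ge a+b+1$. If equality holds and $a,b\ge1$, then $UU'$ maps $C$ onto a rational normal curve in $\PP^{a+b}$.
\end{lem}

\begin{pf}
We may assume $a,b\geq 1$. Let $\Gamma$ be the image curve. Ratios of elements of $U$, or of $U'$, are rational functions on $\Gamma$. So we may work on the normalization of $\Gamma$ and remove base points. The addition map $|U|\times|U'|\to|UU'|$ has finite fibres, which gives the inequality.

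In the case of equality this map is onto. A general hyperplane section of $\Gamma$ is then $\Delta+\Delta'$, with $\Delta\in|U|$ and $\Delta'\in|U'|$. The hyperplanes containing $\Delta$ form a family of dimension at least $b$, so $\Delta$ spans at most a $\PP^{a-1}$. By the general position theorem, any $a+1\le a+b$ points of a general hyperplane section are independent. Hence $\deg\Delta\le a$, and likewise $\deg\Delta'\le b$. Thus $\deg\Gamma\le a+b$, and $\Gamma$ is a rational normal curve.
\end{pf}

\begin{lem}\label{cliff}
The subspace $F=H$ satisfies (\ref{ineq}) for every ideal $I\subset A$. If equality holds with both terms on the left non-zero, then $\Lambda$ maps $C$ onto a rational normal curve in $\PP^{r+1}$.
\end{lem}

\begin{pf}
Put $a=\dim(H\cap I)$ and $b=\dim(H\cap\Ann(I))$. Let $U,U'\subset\Lambda$ be the preimages of these two spaces under (\ref{Hcurve}). They have dimensions $a+1$ and $b+1$. Their product vanishes on $Z$, so $UU'\subset s\Lambda$. Lemma \ref{hopf} gives $a+b+1\le r+2$, which is (\ref{ineq}). In the case of equality $UU'=s\Lambda$, and the second part of Lemma \ref{hopf} applies.
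\end{pf}

\subsection{The two alternatives}

\begin{pf}[Proof of Theorem \ref{C}]
1) Here $Z$ is the preimage of a hyperplane section $\bar Z$, of length $r+1$, of the rational normal curve. The functions $\lambda/s'$ restrict onto all of $H^0(\OO_{\bar Z})$. So $H$ is the image of the ring $H^0(\OO_{\bar Z})$, and it is a subalgebra. Therefore $A=H$ and $\g=D(H)$.

2) Suppose $\g\ne\gl(A)$. By Proposition \ref{key} and Lemma \ref{max}, there is a graded ideal $I\ne0,A$. By Lemma \ref{bal}, (\ref{ineq}) is an equality for $F=H$. Neither $I$ nor $\Ann(I)$ contains $1$, so both terms are less than $\dim H$, and hence both are non-zero. By Lemma \ref{cliff} we are in case 1).
\end{pf}

\begin{rem}{\rm
The proof of 2) uses only that $\HH^1\oplus\dots\oplus\HH^m=H^\perp$ for some $\phi$ non-degenerate on $A$ and on $H$. By Lemma \ref{cliff} and Proposition \ref{exist}, splittings of this kind exist whenever $Z'$ is curvilinear.}
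\end{rem}

\subsection{Complete intersections on $K3$-surfaces}

General complete intersections are studied in \cite[\S9.5]{R2}. We can now allow arbitrary tangencies.

\begin{cor}\label{K3}
Let $X$ be a $K3$ surface, $C\in|L|$ a smooth non-hyperelliptic curve of genus $g\ge3$, and $Z$ its intersection with any other member of $|L|$. For every $\alpha$ with $\SE$ locally free, polarizations exist, and each of them gives $\g=\gl_{2g-2}$.
\end{cor}

\begin{pf}
Here $\OO_C(Z)=\omega_C$ is very ample. So $A=H^0(\OO_Z)$ is curvilinear of dimension $2g-2$, and we are in case 2) of Theorem \ref{C}. It remains to check (\ref{ineq}) for all $H_n$. For $n=1$ this is Lemma \ref{cliff}.

By Max Noether's theorem, $H_2$ is the image of $H^0(\omega_C^2)$. It has dimension $2g-3$, so it is a hyperplane in $A$. It contains no non-zero ideal, because every section of $\omega_C(p)$ vanishes at $p$, for every $p\in C$. Hence for $F=H_2$ and $I\ne0,A$, the left side of (\ref{ineq}) equals $2g-4<\dim H_2$. Finally, $H_n=A$ for $n\ge3$, and then (\ref{ineq}) is an equality.
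\end{pf}

\section{Levi subalgebras of other types}

We prove Theorem \ref{D} by showing that the Lie algebra of an arbitrary Jacobi matrix occurs on a composition factor of $A$.

\subsection{A subscheme with one double point}

Let $E\subset X$ be the exceptional curve and $L_0$ the pullback of a line. Then $L=(n+1)L_0$ satisfies our vanishing assumption, and $K_X+L=(n-2)L_0+E$ has $E$ as its fixed part.

Let $\ell$ be the strict transform of a line through the blown-up point, with an affine coordinate $x$ vanishing at $\ell\cap E$. Let $P$ be a monic polynomial of degree $n$ with distinct non-zero roots, and let $Z\subset\ell$ be defined by $x^2P=0$. In the standard trivialization,
$$H^0(\OO_Z)=\CC[x]/(x^2P),\qquad W_Z=x\,\CC[x]_{\le n-2}.$$

Let $\alpha$ be the linear form that takes the coefficient of $x^{n+1}$ in the remainder modulo $x^2P$. It annihilates $W_Z$ and generates the dual module, so it defines a locally free extension. The space $H$ has dimension $3$. With $\epsilon=xP$, which satisfies $x\epsilon=\epsilon^2=0$, we find
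$$H=\langle1,x,\epsilon\rangle,\qquad H_k=\CC[x]_{\le k}\oplus\CC\epsilon\quad(1\le k\le n),\qquad A=H^0(\OO_Z).$$

\begin{lem}\label{jacobi}
Let $T$ be a tridiagonal $n\times n$ matrix with characteristic polynomial $P$ and with non-zero entries next to the diagonal. There is a polarization for which $\CC\epsilon\subset xA$ are submodules, and the image of $\g$ in $\gl(xA/\CC\epsilon)$ is generated by the identity and the three diagonals of $T$.
\end{lem}

\begin{pf}
We begin with Favard's construction. Let $v_0,\dots,v_{n-1}$ be the standard basis. There is a non-degenerate diagonal symmetric form for which $T$ is self-adjoint. The map $f\mapsto f(T)v_0$ identifies $\CC[x]/(P)$ with $\CC^n$, and $\CC[x]_{\le p}$ with $\langle v_0,\dots,v_p\rangle$. Under it the form becomes $\psi(ff')$, where $\psi(f)=(f(T)v_0,v_0)$.

Since $P(0)\ne0$, we have $\epsilon\notin x^2A$. So we can choose $\phi\in A^*$ with
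$$\phi(x^2f)=\psi(f),\qquad\phi(\epsilon)=1 .$$
Then $\epsilon^\perp=xA$. The map $f\mapsto xf$ is an isometry from $\CC[x]/(P)$ onto $M=xA/\CC\epsilon$, and it takes $\CC[x]_{\le k-1}$ onto $(H_k\cap xA)/\CC\epsilon$. Thus $H_k$ is the orthogonal sum of the hyperbolic plane $\langle1,\epsilon\rangle$ and a copy of $\CC[x]_{\le k-1}$. This shows that $\phi$ is a polarization.

The ideal $\CC\epsilon$ lies in $\HH^0$, so it and its orthogonal $xA$ are graded. The graded pieces of $M$ are mutually orthogonal and split the filtration by degree, so they are the lines $\CC v_p$. On $M$ the operators $D(1)$, $D(x)$ and $D(\epsilon)$ are the identity, $T$ and $0$. The lemma follows.
\end{pf}

The submodule $\CC\epsilon$ and the quotient $A/xA$ have dimension one. So the kernel of $\g\to\gl(M)$ is solvable, and $\g$ has the same Levi subalgebra as its image.

\subsection{The choice of the matrix}

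\begin{pf}[Proof of Theorem \ref{D}]
Let $\s$ be one of the listed algebras, or $\sll_n$ itself. In each case the weights of $\CC^n$ have multiplicity one and form a single chain, in which consecutive terms differ by a simple root.

Take Chevalley generators $e_i,f_i,h_i$, and put $e=\sum e_i$ and $f=\sum c_if_i$ with $c_i>0$. In a basis of weight vectors, $e$ and $f$ occupy the two diagonals next to the main one, and the products of opposite entries are positive. Hence $e+f$ has $n$ distinct real eigenvalues.

For general $c_i$, the simple roots take distinct values on $[e,f]=\sum c_ih_i$. Applying powers of $\mathrm{ad}[e,f]$ to $e$ and $f$, we obtain all the $e_i$ and $f_i$ as linear combinations. So $e$ and $f$ generate $\s$.

Choose a scalar $c$ such that $T=c+e+f$ is invertible, and let $P$ be its characteristic polynomial. Lemma \ref{jacobi} gives a polarization for which the image of $\g$ in $\gl(M)$ is $\CC\oplus\s$.

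Now keep $P$, and hence the point $\ZA$. Let $e',f'$ be the analogous generators of $\sll_n$. For a diagonal matrix $B$, the coefficients of the characteristic polynomial of $B+e'+f'$ are, up to sign, the elementary symmetric functions of the entries of $B$ plus terms of lower degree. They define a finite, hence surjective, map $\CC^n\to\CC^n$; this is a case of Friedland's theorem \cite{F}. So some $T'=B+e'+f'$ has characteristic polynomial $P$. For the corresponding polarization, the image of $\g$ contains $\sll_n$.
\end{pf}

\end{document}
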